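# The exact exponent of Potts metastability on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Galanis, Goldberg, Ravelomanana, Štefankovič and Vigoda proved that Glauber and Swendsen–Wang dynamics for the ferromagnetic Potts model on the random $d$-regular graph need time $e^{\Omega(n)}$ to mix throughout the coexistence window $(\beta_u,\beta_h)$. We determine the constant in the exponent. For Swendsen–Wang and random-cluster dynamics it is an explicit Bethe free-energy barrier, provided the unstable Belief Propagation fixed point is non-reconstructible. This condition holds in the whole window for every $d\ge3$ and $2<q\le\max\{15,4d-10\}$, and near both ends of the window for every $q>2$. Under the same condition we find the exponent of Potts Glauber dynamics up to the ordered–disordered transition, and in the whole window for $q=3,4$. Some condition is necessary: beyond the Kesten–Stigum bound, the Swendsen–Wang and random-cluster exponents strictly exceed the Bethe barrier.

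## 1. Introduction

Let $G=(V,E)$ be a uniformly random $d$-regular graph on $n$ vertices. Fix $d\ge3$, $q>2$ and $\beta>0$, and put
$$b=d-1,\qquad w=e^\beta-1,\qquad p=\frac{w}{1+w},\qquad \hat p=\frac{w}{q+w}.$$
The random-cluster measure is $\varphi(A)=w^{|A|}q^{k(A)}/Z$, where $A\subseteq E$ and $k(A)$ counts the components of $(V,A)$. Its single-edge heat-bath chain is the *FK dynamics*.

For integer $q$, the Potts measure $\pi_P$ gives $\sigma\in[q]^V$ the weight $(1+w)^{\#\text{monochromatic edges}}$, with the same normalisation $Z$. We consider its single-site heat-bath (Glauber) dynamics and the Swendsen–Wang (SW) dynamics.

For $t>0$ let
$$S(t)=t+\dots+t^{b-1},\qquad W(t)=\frac{t^b+q-1}{S(t)}.$$
The thresholds $\beta_u<\beta_c<\beta_h$ correspond to
$$w_u=\min_{t\ge1}W(t),\qquad 1+w_c=\frac{q-2}{(q-1)^{1-2/d}-1},\qquad w_h=W(1)=\frac q{d-2}.$$

### 1.1 Previous results

Improving on [GSVY, HJP], Coja-Oghlan et al. [CGG+] proved for integers $q,d\ge3$ that the disordered phase is metastable for $\beta<\beta_h$ and the ordered phase for $\beta>\beta_u$. They deduced $t_{\rm mix}=e^{\Omega(n)}$ for Glauber dynamics when $\beta>\beta_u$, and for SW and FK dynamics when $\beta\in(\beta_u,\beta_h)$. The extension to FK dynamics with real $q>2$ is credited in [BGPZ1, Li] to Bencs, Borbényi and Csikvári [BBC].

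These ranges are now known to be sharp.

- For $\beta<\beta_u$, FK dynamics mixes rapidly by Blanca and Gheissari [BG]. Near-optimal bounds for Glauber and SW dynamics are due to Blanca, Gheissari, Park and Zhang [BGPZ2].
- For $\beta>\beta_h$, FK dynamics mixes in time $n^{1+o(1)}$, by [BGPZ1] for $q\ge C\log d$ and by Li [Li] for all $q>2$.

Inside the window, FK dynamics mixes rapidly *within* a dominant phase [GGS, GS].

To my knowledge, the exponential rate of the mixing time was not known for any of the three chains at any point of the window. For the Ising model, exponential lower bounds appear in [CHK]. Gheissari, Perkins and Yap [GPY] found the rate function of the magnetisation up to reconstruction, and proved subexponential mixing from a uniformly random start.

### 1.2 New results

Let $\beta\in(\beta_u,\beta_h)$. The equation $W(t)=w$ has exactly two roots $1<t_*<t_+$ (see §5.1). For integer $q$, the vectors proportional to $(t^b,1,\dots,1)$ with $t=1,t_*,t_+$ are the disordered, unstable and ordered Belief Propagation fixed points. Their Bethe free energies are $B_-=B(1)$, $B_*=B(t_*)$ and $B_+=B(t_+)$, where
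$$B(t)=\frac d2\log\Big[(t^b+q-1)^2+w(t^{2b}+q-1)\Big]-b\log(t^d+q-1).$$
It is known that $B_+\le B_-$ exactly when $\beta\le\beta_c$ [GSVY, BBC]. The *Bethe barrier* is
$$\Gamma=\min\{B_-,B_+\}-B_*>0.$$

A channel $P$ on $\{0,1\}$ is *non-reconstructible* if, for the broadcast process on the $b$-ary tree, the total variation distance between the laws of level $r$ given the two root values tends to $0$. The *saddle channel* is defined by
$$P(1,1)=\frac{(1+w)t^b}{(1+w)t^b+q-1},\qquad P(0,1)=\frac{t^b}{t^b+q-1+w},\qquad t=t_*. \tag{1}$$
Put $\theta_*=P(1,1)-P(0,1)$. We write **(NR)** for the condition that the saddle channel is non-reconstructible.

**Theorem 1.** Let $d\ge3$, let $q>2$ be real, and let $\beta\in(\beta_u,\beta_h)$. With high probability (w.h.p.) the following hold for FK dynamics, and also for SW dynamics if $q$ is an integer.

- (a) $t_{\rm mix}\ge e^{\Gamma n-o(n)}$.
- (b) Under (NR), $t_{\rm mix}=e^{\Gamma n+o(n)}$.
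- (c) If $b\theta_*^2>1$, then $t_{\rm mix}\ge e^{(\Gamma+c)n}$ for some $c=c(d,q,\beta)>0$.

**Theorem 2.** Let $d,q\ge3$ be integers, let $\beta\in(\beta_u,\beta_h)$, and assume (NR). Then w.h.p. Potts Glauber dynamics satisfies
$$t_{\rm mix}\le e^{(B_+-B_*)n+o(n)}.$$
Equality holds if $\beta\le\beta_c$, and for all $\beta\in(\beta_u,\beta_h)$ if $q\in\{3,4\}$.

**Proposition 3.** Condition (NR) holds:

- (i) throughout $(\beta_u,\beta_h)$ if $2<q\le\max\{15,4d-10\}$;
- (ii) for every $q>2$, if $\beta$ is close enough to $\beta_u$ or to $\beta_h$;
- (iii) at $\beta=\beta_c$ whenever $b\theta_*^2\le1$.

So for $q=3,4$ the exponents of all three chains are determined for every degree and the entire window. At $\beta_c$, the FK and SW exponent equals $\Gamma$ if and only if $b\theta_*^2\le1$. For cubic graphs and integer $q$, this means $q\le99$. Corollary 9 also gives the lifetime of each phase, and Theorem 4 treats the Ising model.

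We do not determine the exponent when (NR) fails. Nor do we determine the Glauber exponent for $\beta\ge\beta_h$, or for $q\ge5$ and $\beta>\beta_c$.

### 1.3 Method

The main task is the upper bound, which must exclude deeper traps anywhere in the state space. We pass to an Ising model by the rank-two approximation of [BBC], and tilt it by a small V-shaped potential centred at the saddle. The tilt preserves monotonicity and barely changes the exponent.

We then show that a typical saddle configuration can reach either phase in bounded time, at an arbitrarily small exponential cost. Reversibility, applied to a monotone eigenfunction, turns this into a sharp bound on the spectral gap. Potts Glauber dynamics is not monotone and needs a further coupling argument.

## 2. Preliminaries

### 2.1 Markov chains

For a positive probability measure $\pi$ on a product of $k=O(n)$ finite sets, let $C(\pi)$ be the least constant such that
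$$\operatorname{Var}_\pi f\le C(\pi)\sum_i\mathbb E_\pi\operatorname{Var}_i f\qquad\text{for all }f.$$
Here $\operatorname{Var}_i$ is the variance given all coordinates except $i$. The heat-bath chain with rate-one clocks has gap $1/C(\pi)$, and the discrete-time chain has relaxation time $t_{\rm rel}=kC(\pi)$. We use four known facts.

**(P1)** Our chains are reversible, have nonnegative spectrum, and satisfy $\log(1/\pi_{\min})=O(n)$. Hence $t_{\rm mix}$ and $t_{\rm rel}$ agree up to polynomial factors. After $O(nt_{\rm rel})$ steps from any state, the law of the chain is at least $\pi/2$ pointwise [LP, Ch. 12].

**(P2)** If $\max(\pi'/\pi)\le L\min(\pi'/\pi)$, then $C(\pi')\le L\,C(\pi)$ (Holley–Stroock perturbation).

**(P3)** Suppose every one-coordinate move between $\mathcal S$ and $\mathcal S^c$ has an endpoint in a set $\partial$. Testing with $1_{\mathcal S}$ gives
$$C(\pi)\ge\frac{\min\{\pi(\mathcal S),\pi(\mathcal S^c)\}}{2k\,\pi(\partial)}.$$

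**(P4)** The relaxation times of SW and FK dynamics agree up to polynomial factors. On bounded-degree graphs, that of SW is at most a constant times that of Potts Glauber dynamics (Ullrich [U]).

### 2.2 The first moment

Expectations over graphs are taken in the pairing model. Statements holding w.h.p. there also hold w.h.p. for $G$ [Wo].

Let $M$ be a symmetric positive matrix indexed by a finite spin set, and let $\mathrm{wt}(\sigma)=\prod_{uv\in E}M_{\sigma_u\sigma_v}$. The *type* of $\sigma$ is its empirical spin distribution. Its *edge type* is the empirical distribution of spin pairs on directed edges. For a distribution $\nu$ on spins, put
$$U_M(\nu)=\frac d2\log\sum_{i,j}M_{ij}(\nu_i\nu_j)^{b/d},$$
and let $\rho^\nu$ be the distribution proportional to $M_{ij}(\nu_i\nu_j)^{b/d}$. This is the matrix-norm functional of [GSVY].

By Stirling's formula, the expected total weight of configurations with a feasible edge type $\rho$ and type $\nu$ is $e^{nF(\rho)+O(\log n)}$, where
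$$F(\rho)=-bH(\nu)+\frac d2\Big(H(\rho)+\sum_{i,j}\rho_{ij}\log M_{ij}\Big)=U_M(\nu)-\frac d2\,\mathrm{KL}(\rho\,\|\,\rho^\nu). \tag{2}$$
Here $H$ denotes entropy. Markov's inequality, applied to cycle counts and to (2), shows that w.h.p.:

**(G1)** At most $\sqrt n$ edges lie on cycles of length at most $\sqrt{\log n}$.

**(G2)** Uniformly in $\nu$, the configurations of type $\nu$ have total weight at most $e^{nU_M(\nu)+o(n)}$.

### 2.3 Two-spin systems

Until the end of §4, the spins are $\{0,1\}$ and $\det M>0$. Let $\pi\propto\mathrm{wt}$. This is a ferromagnetic Ising model with a uniform field. Write $N(\sigma)$ for the number of ones, $U(m)=U_M(1-m,m)$, and $\operatorname{sig}(z)=1/(1+e^{-z})$. Let
$$\psi(h)=\log\frac{M_{11}e^h+M_{10}}{M_{10}e^h+M_{00}},\qquad
\psi'(h)=\frac{\det M}{M_{11}M_{10}e^h+M_{11}M_{00}+M_{10}^2+M_{10}M_{00}e^{-h}}.$$
The derivative strictly increases and then strictly decreases. Its maximum is
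$$\gamma=\frac{\sqrt\Lambda-1}{\sqrt\Lambda+1}=\tanh\big(\tfrac14\log\Lambda\big),\qquad\Lambda=\frac{M_{11}M_{00}}{M_{10}^2}.$$

A *fixed point* is a solution of $h=b\psi(h)$. With $x=(1,e^h)$, it determines
$$P(i,j)=\frac{M_{ij}x_j}{(Mx)_i},\qquad m=\operatorname{sig}(d\psi(h)),\qquad\theta=P(1,1)-P(0,1)=\psi'(h),\qquad B=U(m).$$
Let $\mu$ be the stationary Markov chain with kernel $P$ indexed by the $d$-regular tree with root $o$. It is an automorphism-invariant Gibbs measure. Its vertex marginal is $\nu=(1-m,m)$ and its edge marginal is $\rho^\nu$.

Martin [Ma] proved that a binary channel is non-reconstructible if
$$b\Big(\sqrt{P(0,0)P(1,1)}-\sqrt{P(0,1)P(1,0)}\Big)^2\le1.$$
In our notation this condition is
$$b\theta\gamma\le1. \tag{3}$$

For $v\ne o$, let $H_r(v)$ be the log-odds of spin $1$ at $v$ in the subtree below $v$, given the spins $r$ levels below $v$. It is an increasing function of those spins, and
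$$H_r(v)=\sum_{u\text{ child of }v}\psi(H_{r-1}(u)).$$
Under $\mu$, the log-likelihood ratio of those spins given $\sigma_v=1$ versus $\sigma_v=0$ is $H_r(v)-h$. So non-reconstruction implies that, in $\mu$-probability,
$$H_r(v)\to h,\qquad\mu(\sigma_o=1\mid\text{spins at depth }r)\to m. \tag{4}$$

**Assume there are three distinct fixed points $h_-<h_*<h_+$**, and label their associated objects accordingly. By Rolle's theorem and the shape of $\psi'$, there are no others, and $b\psi'<1$ outside $(h_-,h_+)$. On the four intervals they determine, $b\psi(h)-h$ has signs $+,-,+,-$.

Differentiation shows that $U'(m)$ has the sign of $b\psi(h)-h$ at $h=\frac bd\log\frac m{1-m}$. Hence
$$\max_{[0,m_*]}U=B_-,\qquad\max_{[m_*,1]}U=B_+,\qquad B_*<\min\{B_-,B_+\}. \tag{5}$$
By (3), the fixed points $h_\pm$ are always non-reconstructible.

**Theorem 4.** Let $\Gamma=\min\{B_-,B_+\}-B_*$. W.h.p. $C(\pi)\ge e^{\Gamma n-o(n)}$. If $h_*$ is non-reconstructible, then $C(\pi)=e^{\Gamma n+o(n)}$. If $b\theta_*^2>1$, then $C(\pi)\ge e^{(\Gamma+c)n}$ for a constant $c>0$.

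For example, take the zero-field Ising model with coupling $J$ and $b\tanh J>1$. Here $\theta_*=\gamma=\tanh J$. So the mixing exponent equals the Bethe barrier if and only if $b\tanh^2J\le1$.

## 3. The weight of a fixed point

Consider any of the three fixed points. Since $U'(m)=0$, there is $\kappa>0$ such that $U(s)-\kappa(s-m)^2$ has its unique maximum on $[0,1]$ at $s=m$. Define
$$\hat Z=\sum_\sigma\mathrm{wt}(\sigma)\,e^{-\kappa n(N(\sigma)/n-m)^2},$$
and let $\hat\pi$ be the corresponding probability measure.

Call $(G,\sigma)$ *$(R,\varepsilon)$-typical* if the empirical distribution of isomorphism classes of its rooted spin-labelled $R$-balls is within total variation distance $\varepsilon$ of the corresponding law under $\mu$.

**Lemma 5.** The following hold w.h.p.

- (a) $\hat Z\le e^{nB+o(n)}$.
- (b) If the fixed point is non-reconstructible, then $\hat Z=e^{nB+o(n)}$. Moreover, for each fixed $R,\varepsilon$, a sample from $\hat\pi$ is $(R,\varepsilon)$-typical with probability $1-o(1)$.
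- (c) If $b\theta^2>1$, then $\hat Z\le e^{n(B-c)}$ for a constant $c>0$.

Part (b) adapts the planting argument of [CGG+], with the penalty allowing an unstable fixed point. Closely related static results appear in [Sh2, GPY]. The spectral obstruction in (c) is in the spirit of [BMR].

*Proof.* By (2), $\mathbb E\hat Z=e^{nB+o(n)}$, which gives (a).

Define the *planted law* of $(G,\sigma)$ by reweighting the pairing model by $\hat Z$ and then drawing $\sigma\sim\hat\pi$. By (2) and the choice of $\kappa$, the planted edge type is within any fixed $\delta$ of $\rho^\nu$, except with exponentially small probability.

Given $\sigma$ and the number $j$ of bichromatic edges, the pairing is uniform. It can be generated by ordering the half-edges of each spin uniformly, matching the first $j$ in one list to the first $j$ in the other, and matching the rest consecutively. Exploration from a random vertex shows that the expected empirical $R$-ball distribution is within $O_R(\delta)+o(1)$ of its law under $\mu$. A transposition in either list changes $O_R(1)$ balls. Azuma's inequality therefore gives
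$$\mathbb P_{\rm planted}\big((G,\sigma)\text{ is not }(R,\varepsilon)\text{-typical}\big)\le e^{-\Omega(n)}. \tag{6}$$
By Markov's inequality, w.h.p. in the original model,
$$\text{atypical configurations contribute at most }e^{n(B-c(R,\varepsilon))}\text{ to }\hat Z, \tag{7}$$
where $c(R,\varepsilon)>0$.

*(b)* In the planted model, let $\tau$ be a second sample from $\hat\pi$, independent of $\sigma$ given $G$. Put $X=\frac1n\sum_v(\sigma_v-m)\tau_v$. For independent uniform vertices $u,v$,
$$\mathbb EX^2=\mathbb E[(\sigma_v-m)(\sigma_u-m)\tau_u\tau_v].$$
Condition on $G,\tau,u,v$ and on the spins of $\sigma$ at distance at least $R$ from $v$. With probability $1-o(1)$ these include $\sigma_u$.

As the remaining spins vary, the logarithm of the penalty changes by $O_R(|N(\sigma)/n-m|+1/n)$, which tends to $0$ in probability. Their conditional law is therefore asymptotically the Gibbs law. With (6), this gives
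$$\limsup_n\mathbb EX^2\le\mathbb E_\mu\big|\mu(\sigma_o=1\mid\text{spins at depth }R)-m\big|.$$
By (4), the right side tends to $0$ as $R\to\infty$. So the joint type of $(\sigma,\tau)$ converges in probability to $\nu\otimes\nu$.

Let $\mathcal G$ be the set of graphs on which two independent $\hat\pi$-samples have joint type within $\varepsilon_n$ of $\nu\otimes\nu$ with probability at least $1/2$. For a suitable $\varepsilon_n\to0$, this set has planted probability $1-o(1)$. In the original model, $Y=\hat Z1_{\mathcal G}$ thus satisfies $\mathbb EY\sim\mathbb E\hat Z$.

Also, $Y^2$ is at most twice the weight of all pairs with such a joint type. Since $U_{M\otimes M}(\nu\otimes\nu)=2B$, formula (2) gives $\mathbb EY^2\le e^{2nB+o(n)}$. By Paley–Zygmund, $\hat Z\ge e^{nB-o(n)}$ with probability at least $e^{-o(n)}$.

A switching of two pairs changes $\log\hat Z$ by $O(1)$. So deviations of size $\delta n$ from its mean have probability $e^{-\Omega(\delta^2n)}$ [Wo, Theorem 2.19]. Hence $\log\hat Z=nB+o(n)$ w.h.p. Typicality now follows from (7).

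*(c)* The matrix $\mathsf A_R$ counting non-backtracking walks of length $R$ is a polynomial $p_R$ in the adjacency matrix, where
$$p_R(2\sqrt b\cos\alpha)=b^{R/2}\,\frac{\sin((R+1)\alpha)-b^{-1}\sin((R-1)\alpha)}{\sin\alpha}.$$
By Friedman's theorem [Fr], w.h.p. all nontrivial adjacency eigenvalues have modulus at most $2\sqrt b+o(1)$. So for every $\sigma$, the vector $f=\sigma-(N(\sigma)/n)\mathbf 1$ satisfies
$$n^{-1}\langle f,\mathsf A_Rf\rangle\le2(R+1)b^{R/2}+o(1).$$
For an $(R,\varepsilon)$-typical $\sigma$, the left side equals $db^{R-1}m(1-m)\theta^R+O_R(\varepsilon)$. Since $b\theta>\sqrt b$, this is impossible for large $R$ and small $\varepsilon$. Thus no configuration is typical, and (7) proves (c). ∎

By a diagonal argument, there are sets of graphs of probability $1-o(1)$ such that (G1), (G2) and Lemma 5 hold along every sequence chosen from them. **From now on we fix such a sequence.**

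Put $N_*=\lfloor m_*n\rfloor$, and apply (P3) with $\mathcal S=\{N>N_*\}$ and $\partial=\{N=N_*\}$. By Lemma 5(b) for $h_\pm$, the two sides have weights at least $e^{nB_\pm-o(n)}$. The boundary has weight at most $(1+o(1))\hat Z_*$. Hence
$$C(\pi)\ge e^{n\min\{B_-,B_+\}-o(n)}/\hat Z_*.$$
Lemma 5(a),(c) now gives both lower bounds in Theorem 4.

## 4. The upper bound in Theorem 4

In this section $h_*$ is non-reconstructible, $\eta\in(0,1)$ is fixed, and every vertex has a rate-one clock.

### 4.1 Leaving the saddle

**Lemma 6.** Let $Y_t\le Y'_t$ be monotonically coupled heat-bath chains for the weight $\mathrm{wt}(\sigma)e^{\eta N(\sigma)}$, with $Y_0\sim\hat\pi_*$ and $Y'_0=\mathbf 1$. For every $\varepsilon>0$ and every sufficiently large constant $T$, with probability $1-o(1)$:

- $N(Y_t)>N_*$ for all $t\in[1,T]$;
- $N(Y'_t)>N_*$ for all $t\in[0,T]$;
- $Y_T$ and $Y'_T$ differ in at most $\varepsilon n$ vertices.

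The same holds for the field $-\eta$, with $Y'_0=\mathbf 0$ and the comparisons with $N_*$ reversed.

*Proof.* The two cases are symmetric, so we treat $+\eta$. Let $\mu_t$ and $\mu'_t$ be the laws of the same dynamics on the infinite tree, started from $\mu_*$ and $\mathbf 1$ (see [Lig] for the construction). Let $m(t)$ and $m'(t)$ be their densities of ones.

Information travels only along chronologically ordered paths of clock rings. So, up to an arbitrarily small error probability, a spin at a fixed time is determined by the initial spins and updates in a bounded ball. By Lemma 5(b) and Chebyshev's inequality, the empirical ball distributions of $Y_t$ and $Y'_t$ converge in probability to those of $\mu_t$ and $\mu'_t$. Counting clock rings between the points of a fine time grid shows that $N(Y_t)/n\to m(t)$ and $N(Y'_t)/n\to m'(t)$ uniformly on $[0,T]$, in probability.

The measure $\mu_*$ is stationary for the dynamics without the extra field. Thus $\mu_s\succeq\mu_*$ in the stochastic order, and by monotonicity $\mu_{s+t}\succeq\mu_t$. So $\mu_t$ increases to an automorphism-invariant limit $\mu_\infty$.

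*Step 1: $\mu_\infty$ is a Gibbs measure for the model with extra field $\eta$.* We use Holley's entropy argument [Ho], in the finite-graph form due to Shriver [Sh1].

Let $\zeta_t$ be the law of $Y_t$, let $c_v$ be the flip rate at $v$, and let $\sigma^v$ be $\sigma$ flipped at $v$. The relative entropy of $\zeta_0$ with respect to the stationary measure is $O(n)$. It decreases at rate
$$\tfrac12\sum_{v,\sigma}(a-a')\log(a/a'),\qquad a=\zeta_t(\sigma)c_v(\sigma),\quad a'=\zeta_t(\sigma^v)c_v(\sigma^v).$$
Since $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$, we get
$$\int_0^\infty\frac1n\sum_{v,\sigma}(\sqrt a-\sqrt{a'})^2\,dt=O(1).$$
For $R\ge1$ and a measure $\zeta$ on tree configurations, define
$$I_R(\zeta)=\sum_\xi\Big(\sqrt{\zeta(\xi)c_o(\xi)}-\sqrt{\zeta(\xi^o)c_o(\xi^o)}\Big)^2,$$
where $\xi$ ranges over configurations on the $R$-ball about $o$.

The function $(\sqrt a-\sqrt{a'})^2$ is convex and homogeneous. The integrand therefore only decreases if we marginalise to tree-like $R$-balls, and then average over their centres and their identifications with the tree ball. Fatou's lemma gives $\int_0^\infty I_R(\mu_t)\,dt<\infty$, so $I_R(\mu_\infty)=0$ for all $R$. This is single-site detailed balance. As all weights are positive, $\mu_\infty$ is Gibbs.

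*Step 2: identification of the limit.* Put $\Psi=\eta+b\psi$. Choose $\delta>0$ such that $\Psi(h)>h$ on $[h_*-\delta,h_+]$. Since $\Psi$ is bounded and $\Psi'<1$ on $[h_+,\infty)$, it has exactly one fixed point $h^\eta>h_+$. Its iterates from $h_*-\delta$ and from $+\infty$ both converge to $h^\eta$. Put $m^\eta=\operatorname{sig}(\eta+d\psi(h^\eta))$, so that $m^\eta>m_*$.

Let $H_r^\eta(v)$ be the subtree log-odds with extra field $\eta$. It is at least $H_r(v)$. Since $H_r(v)$ is increasing and $\mu_\infty\succeq\mu_*$, statement (4) gives
$$\mu_\infty\big(H^\eta_r(v)<h_*-\delta\big)\to0\qquad(r\to\infty).$$
For fixed $k$, apply this to the $b^k$ descendants $k$ levels below $v$. The recursion then gives $H^\eta_{r+k}(v)\ge\Psi^{\circ k}(h_*-\delta)$ with probability tending to one. By Step 1,
$$m(\infty)=\mathbb E_{\mu_\infty}\operatorname{sig}\Big(\eta+\sum_{v\sim o}\psi(H^\eta_{r+k}(v))\Big).$$
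Letting $r\to\infty$ and then $k\to\infty$ yields $m(\infty)\ge m^\eta$.

The function $m'(t)$ is decreasing. Freezing all spins outside a large ball to $1$ shows that $m'(\infty)\le m^\eta$. Since $m(t)\le m'(t)$, both converge to $m^\eta$.

Finally, $m(1)>m_*$. Otherwise $\mu_1\succeq\mu_*$ would have the same one-site marginals as $\mu_*$, so $\mu_1=\mu_*$, and then $\mu_k=\mu_*$ for every integer $k$. This contradicts $m^\eta>m_*$.

All three assertions now follow from the convergence of densities. For the third, the number of disagreements is $N(Y'_T)-N(Y_T)$. ∎

### 4.2 The spectral gap

Define
$$\widetilde{\mathrm{wt}}(\sigma)=\mathrm{wt}(\sigma)\,e^{\eta|N(\sigma)-N_*|}.$$
Let $\tilde P_t$ be its heat-bath semigroup and $\lambda$ its gap. By (P2), $C(\pi)\le e^{\eta n}/\lambda$.

An update at $v$ sees the extra field $+\eta$ if at least $N_*$ other vertices have spin $1$, and $-\eta$ otherwise. So this chain is monotone. It agrees with the $+\eta$ chain on $\{N>N_*\}$ and with the $-\eta$ chain on $\{N<N_*\}$.

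We prove that
$$\lambda\ge e^{-(\Gamma+11\eta)n-o(n)}. \tag{8}$$
Since $\eta$ is arbitrary, this completes Theorem 4. We may assume $\lambda\le e^{-6\eta n}$, as otherwise (8) holds.

There is an increasing eigenfunction $f$ with $\tilde P_tf=e^{-\lambda t}f$, as observed by Nacu [Na]. Indeed, increasing functions span all functions, so some increasing mean-zero $u$ has nonzero projection onto this eigenspace. That projection is $\lim_{t\to\infty}e^{\lambda t}\tilde P_tu$, which is increasing.

Normalise $f(\mathbf 1)-f(\mathbf 0)=1$. Since $f$ has mean zero, $|f|\le1$. The function $g=f(\mathbf 1)-f$ satisfies
$$0\le g\le1,\qquad g(\mathbf 1)=0,\qquad g(\mathbf 0)=1,\qquad|\tilde P_tg-g|\le\lambda t. \tag{9}$$
Set
$$\mathcal A_+=\{N>N_*,\ g\le n\lambda\},\qquad\mathcal A_-=\{N<N_*,\ 1-g\le n\lambda\}.$$

**Claim.** There are a constant $T'$ and a set $\mathcal X$ with $\hat\pi_*(\mathcal X)=1-o(1)$ such that
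$$\tilde P_{T'}(x,\mathcal A_+)\ge e^{-5\eta n}\quad\text{and}\quad\tilde P_{T'}(x,\mathcal A_-)\ge e^{-5\eta n}\qquad\text{for all }x\in\mathcal X. \tag{10}$$

*Proof.* Let $c_0>0$ be a constant lower bound on the probability of either outcome of any update. Choose $\varepsilon\in(0,1)$ with $\varepsilon(1+\log\frac1{c_0\varepsilon})<\eta$. Take $T$ from Lemma 6, large enough for both signs.

By (9) and Markov's inequality, the tilted chain from $\mathbf 1$ has $g\le n\lambda$ at time $T$ with probability at least $1-T/n$. By Lemma 6 it can be coupled to equal $Y'$ on $[0,T]$ with probability $1-o(1)$. So $Y'_T\in\mathcal A_+$ with probability $1-o(1)$.

Consider the following event for $Y$: at most $2n$ clocks ring during $[0,1]$; $N(Y_t)>N_*$ throughout $[1,T]$; and $Y_T$ is within Hamming distance $\varepsilon n$ of $\mathcal A_+$. This event has probability $1-o(1)$. So for a set of initial states $x$ of $\hat\pi_*$-measure $1-o(1)$, its conditional probability is at least $1/2$.

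On this event, the likelihood ratio of the tilted chain to the $+\eta$ chain is at least $e^{-4\eta n}$. Each update before time $1$ contributes a factor at least $e^{-2\eta}$, and each later update contributes $1$. So from $x$, the tilted chain is within distance $\varepsilon n$ of $\mathcal A_+$ at time $T$ with probability at least $\frac12e^{-4\eta n}$.

If $y,z$ differ in at most $\varepsilon n$ vertices, then $\tilde P_\varepsilon(y,z)\ge e^{-\varepsilon n}(c_0\varepsilon)^{\varepsilon n}$. To see this, require exactly the differing vertices to ring, once each and with the desired outcome. This proves the first bound with $T'=T+\varepsilon$. The second is symmetric. ∎

For $x\in\mathcal X$ and large $n$, (9) and (10) give
$$g(x)\ge(1-n\lambda)\tilde P_{T'}(x,\mathcal A_-)-\lambda T'\ge\tfrac12e^{-5\eta n}.$$
Using (10) again, then reversibility, then (9), we obtain
$$
\begin{aligned}
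\tfrac12e^{-10\eta n}\,\widetilde{\mathrm{wt}}(\mathcal X)
&\le\sum_x\widetilde{\mathrm{wt}}(x)\,g(x)\,\tilde P_{T'}(x,\mathcal A_+)\\
&=\sum_{y\in\mathcal A_+}\widetilde{\mathrm{wt}}(y)\,\tilde P_{T'}g(y)
\le(n+T')\,\lambda\,\widetilde{\mathrm{wt}}(\mathcal A_+).
\end{aligned}
$$
By Lemma 5(b), $\widetilde{\mathrm{wt}}(\mathcal X)\ge\hat Z_*\hat\pi_*(\mathcal X)\ge e^{nB_*-o(n)}$. By (G2) and (5), $\widetilde{\mathrm{wt}}(\mathcal A_+)\le e^{n(B_++\eta)+o(n)}$. Therefore
$$\lambda\ge e^{-(B_+-B_*+11\eta)n-o(n)}.$$
Exchanging $(g,\mathcal A_+)$ with $(1-g,\mathcal A_-)$ gives the same bound with $B_-$ in place of $B_+$. The better of the two bounds is (8). ∎

## 5. Proof of Theorem 1

### 5.1 The rank-two model

Following [BBC], take
$$M_{11}=1+w,\qquad M_{10}=(q-1)^{1/d},\qquad M_{00}=(q-1)^{2/d}\Big(1+\frac w{q-1}\Big).$$
Substitute $h=b\log t-\frac bd\log(q-1)$. Then
$$b\psi(h)-h=b\log\frac{(1+w)t^b+q-1}{t(t^b+q-1+w)}.$$
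The numerator minus the denominator is $(t-1)S(t)(w-W(t))$.

For $w_u<w<w_h$, the equation $W(t)=w$ has at least two roots above $1$, because $W(1)=w_h$ and $W(\infty)=\infty$. There are at most three fixed points, so they are exactly $t=1,t_*,t_+$. At each of them, substitution gives $m=t^d/(t^d+q-1)$, $U(m)=B(t)$, and the kernel in (1). So the notation of §1 and §2 agrees.

At $t\in\{t_*,t_+\}$ we have $wS=t^b+q-1$, which gives
$$P(1,1)=\frac{(1+w)t^{b-1}}{w(1+S)},\qquad P(0,1)=\frac{t^b}{w(1+S)},\qquad w\theta=\frac{t^{b-1}(t+q-1)}{S(1+S)}. \tag{11}$$

Given $\sigma\in\{0,1\}^V$, form $A\subseteq E$ by independently keeping each $11$-edge with probability $p$ and each $00$-edge with probability $w/(q-1+w)$. Bichromatic edges are discarded. The joint weight is
$$(q-1)^{n-N(\sigma)}\prod_{uv\in A}\Big(w\,1_{\sigma_u=\sigma_v=1}+\frac w{q-1}1_{\sigma_u=\sigma_v=0}\Big).$$
Summing over $\sigma$ gives $A$ the weight
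$$w^{|A|}\prod_C\big(1+(q-1)^{|V(C)|-|E(C)|}\big), \tag{12}$$
where $C$ ranges over the components of $(V,A)$. Given $A$, the components have independent spins. Each has spin $1$ with probability at least $1/q$, with equality for trees.

A tree contributes $q$ to the product in (12), and any other component contributes a number in $(1,2]$. By (G1), every $A$ has $o(n)$ components containing a cycle. So (12) equals $w^{|A|}q^{k(A)}e^{o(n)}$ uniformly in $A$.

Let $\varphi_2$ be the measure proportional to (12). By (P2), (G2) and (5),
$$C(\varphi)=e^{o(n)}C(\varphi_2),\qquad Z\le e^{n\max\{B_-,B_+\}+o(n)}. \tag{13}$$

### 5.2 Upper bound

The following comparison is a variant of those in [U].

**Lemma 7.** $C(\varphi_2)\le1+4(1+w)^dC(\pi)$.

*Proof.* For a function $f$ of $A$, put $\bar f(\sigma)=\mathbb E[f\mid\sigma]$ and
$$\mathcal D=\sum_e\mathbb E\operatorname{Var}(f\mid\sigma,A\setminus e)\le\sum_e\mathbb E\operatorname{Var}(f\mid A\setminus e).$$
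Edges are independent given $\sigma$, so the Efron–Stein inequality gives $\mathbb E\operatorname{Var}(f\mid\sigma)\le\mathcal D$.

Let $A^v$ be $A$ with the edges at $v$ removed. The function $\mathbb E[f(A^v)\mid\sigma]$ does not depend on $\sigma_v$. Given $(\sigma,A^v)$, we have $A=A^v$ with probability at least $(1+w)^{-d}$. These two facts give, in turn,
$$\mathbb E\operatorname{Var}_v\bar f\le\mathbb E\big(f(A)-f(A^v)\big)^2\le2(1+w)^d\,\mathbb E\operatorname{Var}(f\mid\sigma,A^v).$$
Applying Efron–Stein to the edges at $v$ and summing over $v$ gives $\sum_v\mathbb E\operatorname{Var}_v\bar f\le4(1+w)^d\mathcal D$. The lemma follows from $\operatorname{Var}f=\mathbb E\operatorname{Var}(f\mid\sigma)+\operatorname{Var}\bar f$. ∎

Under (NR), Theorem 4, Lemma 7 and (13) give $C(\varphi)\le e^{\Gamma n+o(n)}$.

### 5.3 Lower bounds

Let $L_K(A)$ count the vertices in components with more than $K$ vertices. Define
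$$\ell(t)=\frac{t^d-1}{t^d+q-1},\qquad\mathcal S_K=\{L_K>\ell(t_*)n\},\qquad\partial_K=\{|L_K-\ell(t_*)n|\le2K\}.$$
One edge changes $L_K$ by at most $2K$, so (P3) applies to $\mathcal S_K$ and $\partial_K$.

**Lemma 8.** For every sufficiently large constant $K$,
$$Z\varphi(\mathcal S_K)\ge e^{nB_+-o(n)},\qquad Z\varphi(\mathcal S_K^c)\ge\tfrac12e^{nB_-},\qquad Z\varphi(\partial_K)\le q^{n/K}e^{o(n)}\hat Z_*.$$

*Proof.* *Ordered side.* Draw $\sigma\sim\hat\pi_+$ and then $A$ given $\sigma$. By Lemma 5(b), $L_K(A)/n$ converges in probability to the probability that the root cluster has more than $K$ vertices, in the same construction on the tree under $\mu_+$.

Put $t=t_+$. If the root has spin $1$, then by (11) its cluster is a branching process with edge probability $r=pP(1,1)=t^{b-1}/(1+S)$. The number $z=1/t$ solves $z=1-r+rz^b$, so the least nonnegative solution is at most $1/t$. The root cluster is therefore infinite with probability at least
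$$m_+(1-t^{-d})=\ell(t_+)>\ell(t_*).$$
So $\mathcal S_K$ has weight at least $(1-o(1))\hat Z_+$ under (12).

*Disordered side.* Let $\mathrm{Ber}$ denote bond percolation with parameter $\hat p$. Since $k(A)\ge n-|A|$ and $e^{nB_-}=q^n(1+w/q)^{|E|}$,
$$Z\varphi(A)\ge e^{nB_-}\,\mathrm{Ber}(A). \tag{14}$$
The inequality $w<w_h$ says that $b\hat p<1$. Comparison with a subcritical branching process gives constants $c_1,c_2>0$ such that the component $C_v$ of any vertex $v$ satisfies
$$\mathrm{Ber}(|C_v|>k)\le c_1e^{-c_2k}. \tag{15}$$
By Markov's inequality, $\mathrm{Ber}(\mathcal S_K^c)\ge1/2$ for large $K$.

*Boundary.* Fix $A\in\partial_K$ and draw $\sigma$ given $A$. With probability at least $q^{-n/K}$, all components with more than $K$ vertices have spin $1$. Apart from $o(n)$ vertices, the other components are trees. By Chebyshev's inequality, with conditional probability at least $1/2$,
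$$N(\sigma)/n=\ell(t_*)+\frac{1-\ell(t_*)}q+o(1)=m_*+o(1),$$
uniformly in $A$. Such configurations have total weight at most $e^{o(n)}\hat Z_*$. Summing over $A\in\partial_K$ proves the last bound. ∎

By (P3), and since $K$ is arbitrarily large,
$$C(\varphi)\ge e^{n\min\{B_-,B_+\}-o(n)}/\hat Z_*.$$
Together with Lemma 5(a),(c), §5.2, (P1) and (P4), this proves Theorem 1. ∎

**Corollary 9 (lifetimes).** Assume (NR). For FK dynamics, let $\tau_+$ be the exit time of $\mathcal S_K$ from the full configuration, and let $\tau_-$ be its hitting time from the empty configuration. For every $\delta>0$ and all large constants $K$, with probability $1-o(1)$,
$$\big|n^{-1}\log\tau_\pm-(B_\pm-B_*)\big|\le\delta.$$

*Proof.* From $\varphi(\cdot\mid\mathcal S_K)$, the probability of exiting within $s$ steps is at most $s\varphi(\partial_K)/\varphi(\mathcal S_K)$. The chain is monotone and $\mathcal S_K$ is increasing, so the same bound holds from the full configuration. Lemma 8 gives the lower bound on $\tau_+$.

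By (P1), each block of $e^{\Gamma n+o(n)}$ steps ends in $\mathcal S_K^c$ with probability at least $\varphi(\mathcal S_K^c)/2$. Now use Lemma 8, (13) and
$$\Gamma+\max\{B_-,B_+\}-B_-=B_+-B_*. \tag{16}$$
The argument for $\tau_-$ is symmetric. ∎

## 6. Proof of Theorem 2

### 6.1 Upper bound

By (13), (16) and Theorem 1, it suffices to prove the following comparison, which does not need (NR). Simulating small cluster flips by Glauber moves, as in its last step, is also used in [BGPZ2].

**Proposition 10.** If $q$ is an integer, $w<w_h$, and (G1) holds, then
$$C(\pi_P)\le e^{o(n)}\,C(\varphi)\,Ze^{-nB_-}.$$

*Proof.* Now put $K=\lceil\sqrt n\rceil$, and call a component *small* if it has at most $K$ vertices. For $e=uv$, let $C_u,C_v$ be the components of its endpoints in $A\setminus e$. Call $e$ *free* in $A$ if $C_u\ne C_v$ and at least one of them is small. Otherwise call it *tied*. Being tied is an increasing property of $A$.

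The Edwards–Sokal measure gives $(\sigma,A)\in[q]^V\times2^E$ the weight $w^{|A|}$ if $\sigma$ is constant on the components of $A$, and $0$ otherwise. Its spin marginal is $\pi_P$.

Define a chain $\mathcal J$ as follows. Choose a uniform edge $e$. Resample from the conditional law both the state of $e$ and the colours of whichever of $C_u,C_v$ are small. The resampled set depends only on $A\setminus e$, so $\mathcal J$ is an average of orthogonal projections and is reversible. A free edge becomes open with probability exactly $\hat p$. A tied edge becomes open with probability $p$ or $0$.

Couple two copies of $\mathcal J$ from arbitrary states, using common edges $e_s$ and common uniform variables $\xi_s\in[0,1]$. The chosen edge opens when $\xi_s$ is at most its opening probability. When the edge sets agree and both endpoint components are small, use the same new colours.

*Stage 1: domination by percolation.* Let
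$$\varphi_K(A)\propto w^{|A|}q^{\,k(A)-\sum_C\chi(|C|)},\qquad\chi(j)=\min\{1,j/K\}.$$
Since $0\le\sum_C\chi(|C|)\le n/K$, (P2) gives $C(\varphi_K)\le e^{o(n)}C(\varphi)$.

In the heat-bath chain for $\varphi_K$, the odds of opening $e$ are $w$ if $C_u=C_v$. Otherwise they are
$$w\,q^{-1+\chi(|C_u|)+\chi(|C_v|)-\chi(|C_u|+|C_v|)}.$$
So the opening probability is always at least $\hat p$, and it equals $p$ for a tied edge. Run this chain $D_s$ from $E$, with the same $e_s,\xi_s$. By induction it contains the edge sets of both copies of $\mathcal J$.

By (P1) and (14), after $s_1\le e^{o(n)}C(\varphi)$ steps,
$$\mathbb P(D_{s_1}=D)\ge\alpha\,\mathrm{Ber}(D)\quad\text{for all }D,\qquad\alpha=\tfrac12q^{-n/K}e^{nB_-}/Z. \tag{17}$$

*Stage 2: coalescence.* Restart the step count and run for $s_2=2\lceil2|E|\log|E|\rceil$ more steps. Let $O_0=D_{s_1}$. Obtain $O_s$ from $O_{s-1}$ by making $e_s$ open exactly when $\xi_s\le\hat p$. Call step $s$ *dangerous* if $e_s$ is tied in $O_{s-1}$. Let $\mathcal E$ be the event that:

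1. every edge is chosen in each half of this stage;
2. all components of all the $O_s$ are small;
3. $\xi_s>p$ at every dangerous step.

On $\mathcal E$, both edge sets remain inside $O_s$, and both agree with $O_s$ on every updated edge. Indeed, at a non-dangerous step the edge is free in both copies, and at a dangerous step it closes in both.

So the edge sets agree after the first half. In the second half, each update gives both endpoint components identical colours in the two copies. Hence $\mathcal E$ forces coalescence.

The event $\mathcal E$ depends only on $O_0$ and the fresh variables $e_s,\xi_s$. We claim that it has probability at least $e^{-o(n)}$ when $O_0\sim\mathrm{Ber}$.

Let $\mathbb Q$ be the modified law in which $\xi_s$ is uniform on $(p,1]$ at dangerous steps. Under $\mathbb Q$, the process $O_s$ is dominated by stationary dynamical $\hat p$-percolation with the same edge choices. So conditions 1 and 2 hold with $\mathbb Q$-probability $1-o(1)$, by coupon collection and (15).

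A tied edge either lies on a cycle of length at most $\sqrt{\log n}$, or has an endpoint component larger than $\sqrt{\log n}$. By (G1) and (15), the number $\Delta$ of dangerous steps satisfies
$$\mathbb E_{\mathbb Q}\Delta\le s_2\cdot O\big(n^{-1/2}+e^{-c_2\sqrt{\log n}}\big)=o(n).$$
Changing measure and using Markov's inequality,
$$\mathbb P(\mathcal E)=\mathbb E_{\mathbb Q}\big[(1-p)^\Delta\,1_{\text{conditions 1 and 2}}\big]\ge e^{-o(n)}.$$

By (17), any two copies therefore coalesce by time $s_1+s_2$ with probability at least $\alpha'=\alpha e^{-o(n)}$. Every nontrivial eigenvalue $z$ of $\mathcal J$ then satisfies $z^{s_1+s_2}\le1-\alpha'$. Thus
$$t_{\rm rel}(\mathcal J)\le(s_1+s_2)/\alpha'\le e^{o(n)}C(\varphi)Ze^{-nB_-}.$$

*Comparison with Glauber dynamics.* A step of $\mathcal J$ changes at most $2K$ spins. For a function $f$ of $\sigma$ alone, its Dirichlet form is therefore at most
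$$\sum_\sigma\pi_P(\sigma)\sum_{\sigma':\,\mathrm{dist}(\sigma,\sigma')\le2K}(f(\sigma)-f(\sigma'))^2.$$
Join each such pair by changing the differing spins one at a time. The weight changes by a factor $e^{O(K)}$ along the path, and each single-site move is used by at most $(qn)^{O(K)}$ pairs. By Cauchy–Schwarz, the sum is at most $e^{O(K\log n)}\sum_v\mathbb E_{\pi_P}\operatorname{Var}_vf$. Since $K\log n=o(n)$, the proposition follows. ∎

### 6.2 Lower bound

If $\beta\le\beta_c$, then $\Gamma=B_+-B_*$, and the lower bound follows from Theorem 1(a) and (P4). It remains to treat $q\in\{3,4\}$ with $B_+>B_-$.

Now let $M=\mathbf 1\mathbf 1^\top+wI$ be the Potts matrix. Identify a type $\nu$ with $x=\nu^{b/d}$, so that $\|x\|_{d/b}=1$ and $U_M=\frac d2\log x^\top Mx$. Belief Propagation maps $x$ to the normalisation $y$ of $((Mx)_i^b)_i$.

By Hölder's inequality, $y$ uniquely maximises $y^\top Mx$ subject to $\|y\|_{d/b}=1$. As $M$ is positive definite,
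$$y^\top My\ge2y^\top Mx-x^\top Mx\ge x^\top Mx,$$
with strict inequality unless $y=x$. So $U_M$ increases along orbits, and every accumulation point of an orbit is a fixed point.

Since $z/(1+wz)^b$ is strictly unimodal, the coordinates of a fixed point take at most two values. Suppose $k$ coordinates exceed the others by the factor $t^b>1$. The fixed-point equation becomes
$$wS(t)=kt^b+q-k.$$
If $k\ge q/2$, the right side is at least $\frac q2(t^b+1)$. Since $S(t)\le\frac{b-1}2(t^b+1)$, this would force $w\ge w_h$. So for $q\le4$ we have $k=1$.

The fixed points are therefore the uniform point, $q$ saddles and $q$ ordered points. The values of $U_M$ at them are $B_-$, $B_*$ and $B_+$. For $\beta\in(\beta_u,\beta_h)$, the Jacobian has spectral radius less than one at the uniform and ordered points ([GSVY]; see [CGG+, Proposition 2.3]). Their basins of attraction are thus disjoint and open in the simplex.

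Let $\mathcal O$ be the basin of one ordered point. A point on its relative boundary lies in none of these basins. Its orbit must accumulate at a saddle, so $U_M\le B_*$ there.

Let $\mathcal S$ be the set of configurations with type in $\mathcal O$. The endpoints of a Glauber move between $\mathcal S$ and $\mathcal S^c$ have types within $O(1/n)$ of the boundary of $\mathcal O$. By (G2) and uniform continuity, all such endpoints have total weight at most $e^{nB_*+o(n)}$.

The ordered points are the only global maximisers of $U_M$, and $Z\ge e^{nB_+-o(n)}$ by Lemma 8. So (G2) and colour symmetry give $\pi_P(\mathcal S)\to1/q$. Now (P3) yields $C(\pi_P)\ge e^{n(B_+-B_*)-o(n)}$. ∎

## 7. Proof of Proposition 3

We verify (3) at the saddle. Here $\Lambda=(1+w)(1+\frac w{q-1})$.

**(i)** First we show that $t_*<q-1$. Pairing $t^j$ with $t^{b-j}$ gives $S(t)\le\frac{b-1}2(t+t^{b-1})$. For $t\ge q-1$,
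$$2(t^b+q-1)-q(t+t^{b-1})\ge2(t-1)(t-q+1)\ge0.$$
So $W(t)\ge w_h$ for such $t$, as required.

By the AM–GM inequality, $S\ge(b-1)t^{b/2}$ and $1+S\ge b\,t^{(b-1)/2}$. Since $1<t_*<q-1$, formula (11) gives
$$w\theta_*\le\frac{t_*+q-1}{b(b-1)\sqrt{t_*}}\le\frac q{b(b-1)}.$$
Also $\gamma\le\frac14\log\Lambda\le\frac{wq}{4(q-1)}$. Hence
$$b\theta_*\gamma\le\frac{q^2}{4(q-1)(d-2)}<\frac{q+2}{4(d-2)},$$
which is at most $1$ when $q\le4d-10$.

It remains to treat $q\le15$ and $3\le d\le6$. Since $w<w_h$,
$$\Lambda\le1+\frac{q^2}{q-1}\cdot\frac{d-1}{(d-2)^2}\le1+\frac{225}{14}\cdot\frac{d-1}{(d-2)^2}.$$
As $\theta_*\le\gamma$, it suffices that $b\gamma^2\le1$, or equivalently $\Lambda\le\big(\frac{\sqrt b+1}{\sqrt b-1}\big)^2$. The table verifies this.

| $d$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| upper bound on $\Lambda$ | 33.15 | 13.06 | 8.15 | 6.03 |
| lower bound on $\big(\frac{\sqrt b+1}{\sqrt b-1}\big)^2$ | 33.97 | 13.92 | 9 | 6.85 |

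**(ii)** Since $q>2$, we have $W'(1)<0$, so $t_*\to1$ as $w\uparrow w_h$. As $w\downarrow w_u$, the intervals $[t_*,t_+]=\{t>1:W(t)\le w\}$ shrink to a point, because $W$ is a nonconstant rational function.

In both cases $h_*$ merges with a neighbouring fixed point, and $b\psi'=1$ somewhere between the two. So $b\theta_*\to1$. Since $\gamma$ stays bounded away from $1$, (3) holds near both ends.

**(iii)** At $\beta_c$ we have $M_{11}=M_{00}$. So $\psi$ is odd, $h_*=0$, $t_*=(q-1)^{1/d}$ and $\theta_*=\gamma$. Condition (3) becomes $b\theta_*^2\le1$. ∎

For $d=3$ and $\beta=\beta_c$, formula (11) gives $\theta_*=(1+t_*^2)/(1+t_*)^2$. The condition $2\theta_*^2\le1$ is then equivalent to
$$(q-1)+\frac1{q-1}\le50+34\sqrt2=98.08\ldots,$$
which for integers means $q\le99$.
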